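\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the convergence theorem for a\\ chromaticity-brightness denoising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira, Fonseca, and Mascarenhas proved the convergence of infima, almost minimizers, and energies for a penalized model of color image denoising. Their theorem rests on the relaxation in $BV$ of a nonconvex energy with linear growth, defined on maps with values in $[\alpha,\beta]\times S^2$. We give a short proof of both results that uses only textbook properties of $BV$ functions. The quasiconvex envelope of the integrand is shown to be an explicit norm plus a sublinear term. This norm is the Cantor density, and the associated geodesic distance is the jump density. Recovery sequences are obtained by inserting nearly minimizing curves in small discs along the jump set and then mollifying once. The proof covers all $0<\alpha<\beta$. In the degenerate case $\alpha=\beta$, we show that the original statements fail and we correct them.
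\end{abstract}

\tableofcontents

\section{Introduction and Main Results}\label{intro}

Variational denoising recovers an image by minimizing the sum of a regularization term and a term that measures the distance to the observed data. In the model of Rudin, Osher, and Fatemi \cite{ROF}, these terms are the total variation and the squared $L^2$-distance. Meyer \cite{Meyer} replaced the latter by the $G$-norm, which is small on oscillating patterns. A color image can moreover be split into its brightness and its chromaticity, and Kang and March \cite{KM} regularized the chromaticity with a weight that is small at the edges of the brightness. Ferreira, Fonseca, and Mascarenhas \cite{FFM} combined these ideas in one model. Our purpose is to give a simpler proof of their main theorem.

We first describe the model. Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain, let $0<\alpha<\beta$, and set
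\[
\cM:=[\alpha,\beta]\times S^2\subset\RR^4 .
\]
The observed image is $I_0=u_0v_0$, where $(u_0,v_0):\Omega\to\cM$ is measurable. The unknown is a map $w=(u,v):\Omega\to\cM$, with brightness $u$ and chromaticity $v$. (In \cite{FFM}, $I_0$, $u$, and $v$ are called $u_0$, $u_b$, and $u_c$.) Let $g:[0,\infty)\to(0,1]$ be Lipschitz and non-increasing, with $g(0)=1$ and $g(t)\to0$ as $t\to\infty$. The regularization term is
\[
F^{reg}(w):=\int_\Omega\big(|\nabla u|+g(|\nabla u|)|\nabla v|+|\nabla(uv)|\big)\dd x,\qquad w\in W^{1,1}(\Omega;\cM).
\]
Fix $\lambda_v,\lambda_b,\lambda_c>0$, write $z^\circ$ for a function $z$ minus its mean over $\Omega$, and set
\begin{align*}
F^{fid}(w)&:=\lambda_v\|(uv-I_0)^\circ\|_{G}+\lambda_b\|(u-u_0)^\circ\|_{G}+\lambda_c\int_\Omega|v-v_0|^2\dd x,\\
P(w)&:=\Big|\int_\Omega(uv-I_0)\dd x\Big|+\Big|\int_\Omega(u-u_0)\dd x\Big|,\qquad
F^{fid}_\eps:=F^{fid}+\frac1\eps P .
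\end{align*}
The space $G$ consists of the $L^2$ functions with zero mean (see Subsection~\ref{Gspace}). The limit problem is posed on
\[
X:=\{w\in BV(\Omega;\cM):\ uv-I_0\in G,\ u-u_0\in G\}=\{w\in BV(\Omega;\cM):\ P(w)=0\},
\]
where subtracting the means in $F^{fid}$ has no effect.

The integrand of $F^{reg}$ and its recession function are
\begin{align*}
f(r,s,\xi,\eta)&:=|\xi|+g(|\xi|)|\eta|+|r\eta+s\otimes\xi|,\\
f^\infty(r,s,\xi,\eta)&\phantom{:}=|\xi|+\one_{\{\xi=0\}}|\eta|+|r\eta+s\otimes\xi| .
\end{align*}
Let $Q:=(-\frac12,\frac12)^2$. For $(r,s)\in\cM$, $\xi\in\RR^2$, and $\eta\in[T_sS^2]^2$, the tangential quasiconvex envelope of $f$ (see \cite{DFMT}) is
\[
\cQ_Tf(r,s,\xi,\eta):=\inf\Big\{\int_Qf(r,s,\xi+\nabla\varphi,\eta+\nabla\psi)\dd y:\ (\varphi,\psi)\in W^{1,\infty}_0(Q;\RR\times T_sS^2)\Big\},
\]
and $(\cQ_Tf)^\infty(r,s,\xi,\eta):=\limsup_{t\to\infty}\cQ_Tf(r,s,t\xi,t\eta)/t$. For $a,b\in\cM$ and $\nu\in S^1$, let
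\[
K(a,b,\nu):=\inf_\vartheta\int_{Q_\nu}f^\infty(\vartheta,\nabla\vartheta)\dd y .
\]
Here $Q_\nu$ is the unit square centered at $0$ with two sides orthogonal to $\nu$. The infimum is over all $\vartheta\in W^{1,1}(Q_\nu;\cM)$ that equal $a$ on $\{y\cdot\nu=-\frac12\}$, equal $b$ on $\{y\cdot\nu=\frac12\}$, and are $1$-periodic in the direction orthogonal to $\nu$. Finally, for $w\in BV(\Omega;\cM)$ and $W^c:=\mathrm{d}D^cw/\mathrm{d}|D^cw|$, set
\[
F^{reg,sc^-}(w):=\int_\Omega\cQ_Tf(w,\nabla w)\dd x+\int_\Omega(\cQ_Tf)^\infty(\tilde w,W^c)\dd|D^cw|+\int_{S_w}K(w^+,w^-,\nu_w)\dd\cH^1 .
\]
We prove the following two results, which are Theorems 1.1 and 1.2 of \cite{FFM}.

\begin{theorem}\label{main}
Let $\eps_n\to0^+$ and $\delta_n\to0^+$. Then
\begin{equation}\label{infima}
\min_{X}\big(F^{reg,sc^-}+F^{fid}\big)=\lim_{n\to\infty}\ \inf_{W^{1,1}(\Omega;\cM)}\big(F^{reg}+F^{fid}_{\eps_n}\big).
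\end{equation}
If $w_n\in W^{1,1}(\Omega;\cM)$ attains the $n$-th infimum up to an error $\delta_n$, then $\{w_n\}$ is sequentially relatively compact for the weak-$\star$ convergence in $BV(\Omega;\RR^4)$. Each of its cluster points $w$ belongs to $X$, minimizes $F^{reg,sc^-}+F^{fid}$ on $X$, and satisfies
\[
F^{reg,sc^-}(w)+F^{fid}(w)=\lim_{n\to\infty}\big(F^{reg}(w_n)+F^{fid}_{\eps_n}(w_n)\big).
\]
\end{theorem}

\begin{theorem}\label{relax}
For $w\in L^1(\Omega;\RR^4)$, let
\[
\cF(w):=\inf\Big\{\liminf_{n\to\infty}F^{reg}(w_n):\ w_n\in W^{1,1}(\Omega;\cM),\ w_n\to w\text{ in }L^1\Big\},
\]
with $\inf\emptyset=+\infty$. Then $\cF(w)=F^{reg,sc^-}(w)$ if $w\in BV(\Omega;\cM)$, and $\cF(w)=+\infty$ otherwise.
\end{theorem}

The standing hypothesis in the arXiv version of \cite{FFM}, to which we refer throughout, is written as $0<\alpha\le\beta$. The proof there divides by $\beta-\alpha$, and both statements are in fact false for $\alpha=\beta$. Remark~\ref{degenerate} gives a counterexample and the correct result for that case.

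Almost all of the work lies in Theorem~\ref{relax}. As explained in \cite{FFM}, the relaxation theorems for manifold-valued maps in \cite{ACL,BM,Mucci} do not apply, because $\cM$ has a boundary and $f$ violates their hypotheses on quasiconvexity or on the recession function. The later theorems in \cite{RS1,RS2} concern unconstrained maps. The only earlier proof we know is the one in \cite{FFM}. Its lower bound invokes the semicontinuity theorem of Fonseca and M\"uller \cite{FM93} and a lemma for matching boundary values, which uses the density theorem of Bethuel and Zheng \cite{BZ}. Its upper bound shows that the localized envelope is a measure and estimates the three parts of that measure separately. This requires Alberti's rank-one theorem \cite{Alberti}, polyhedral approximation of sets of finite perimeter, Reshetnyak's continuity theorem, and locality and approximation results from \cite{AMT}.

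We use none of these results, and no result of \cite{FFM}. The simplification has two sources. The first is that an oscillation of the brightness with slope of order $\Lambda$ lowers the weight $g$ to at most $g(\Lambda)$, at a cost that does not depend on $\eta$. Hence $\cQ_Tf$ differs by a sublinear term from the norm
\begin{equation}\label{defN}
N(r,(\xi,\eta)):=|\xi|+\sqrt{|\xi|^2+r^2|\eta|^2}.
\end{equation}
We find that $(\cQ_Tf)^\infty=N$ and that $K$ is the geodesic distance induced by $N$ on $\cM$. The Cantor and jump lower bounds then follow from the lower semicontinuity of the total variation.

The second is that boundary values never need to be matched along the jump set. One global mollification gives an upper bound that is sharp except for a constant factor in front of the jump part. We apply it after replacing $w$ by one-dimensional transitions in finitely many discs that cover most of the jump set. The jumps that remain, including those created on the circles, are small, so the constant is harmless.

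Several of the devices we use are borrowed. The bulk lower bound is a short instance of the blow-up and truncation method of Fonseca and M\"uller \cite{FM92,FM93}, with De Giorgi's averaging over levels. Composition with distance functions comes from Ambrosio \cite{Amb}, and geodesic jump energies are familiar for isotropic integrands \cite{ACL,Mucci}. The averaged projection onto $S^2$ is due to Hardt, Kinderlehrer, and Lin \cite{HKL,HL}; it is combined with mollification in \cite{ACL,CO,FFM}. The use of Jensen's inequality for mollified measures is classical \cite{GS}. Rindler and Shaw \cite{RS1,RS2} build unconstrained recovery sequences by covering the jump set with balls; see also \cite{BFM}. Shrinking the range of the brightness and the deduction of Theorem~\ref{main} from Theorem~\ref{relax} follow \cite{FFM}.

Section~\ref{prelim} lists the standard facts that we need. Theorem~\ref{main} is derived from Theorem~\ref{relax} in Section~\ref{secmain}, and Theorem~\ref{relax} is proved in Section~\ref{secrelax}.

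\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}

Matrices carry the Euclidean norm. We write $A\in\RR^{4\times2}$ as $A=(\xi,\eta)$, where $\xi\in\RR^2$ is the first row and $\eta\in\RR^{3\times2}$. Formula \eqref{defN} is also used for vectors $(\xi,\eta)\in\RR\times\RR^3$. Thus, for $e\in S^1$ and $z\in\RR^4$,
\begin{equation}\label{direction}
N(r,Ae)\le N(r,A),\qquad N(r,z\otimes e)=N(r,z).
\end{equation}
Open balls are denoted by $B(x,\rho)$. A map is in $C^1(\overline\Omega)$ if it is $C^1$ in a neighborhood of $\overline\Omega$. Unless stated otherwise, $C$ denotes a constant that depends only on $\alpha$ and $\beta$.

\subsection{Meyer's $G$-space}\label{Gspace}

A function $z\in L^2(\Omega)$ belongs to $G$ if $z=\operatorname{div}Y$ for some $Y\in L^\infty(\Omega;\RR^2)$ with zero normal trace, that is,
\begin{equation}\label{div}
\int_\Omega z\phi\dd x=-\int_\Omega Y\cdot\nabla\phi\dd x\qquad\text{for all }\phi\in C^1(\overline\Omega).
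\end{equation}
The norm $\|z\|_G$ is the infimum of $\|Y\|_\infty$ over such $Y$. For $\RR^3$-valued $z$, the definition is the same with matrix-valued $Y$. The next lemma is well known \cite{AA,BB,Meyer}.

\begin{lemma}\label{Glemma}
The space $G$ consists of the $L^2$ functions with zero mean, and $\|z\|_G\le C_\Omega\|z\|_{L^2}$ on $G$.
\end{lemma}

\begin{proof}
It suffices to treat scalar $z$. Taking $\phi=1$ in \eqref{div} shows that elements of $G$ have zero mean. If $z\in L^2$ has zero mean, the Sobolev--Poincar\'e inequality gives $|\int z\phi|=|\int z\phi^\circ|\le C_\Omega\|z\|_{L^2}\|\nabla\phi\|_{L^1}$. By the Hahn--Banach theorem, $\nabla\phi\mapsto-\int z\phi$ is represented by a field $Y$ with $\|Y\|_\infty\le C_\Omega\|z\|_{L^2}$.
\end{proof}

\subsection{Functions of Bounded Variation}

We use the notation of \cite{AFP}. For $w\in BV(\Omega;\RR^4)$, $\tilde w$ is the approximate limit, defined outside the $\cL^2$-null set $S_w$. The one-sided limits $w^\pm$ and the normal $\nu_w$ are defined on the jump set $J_w\subset S_w$. Besides compactness in $BV$, lower semicontinuity of the total variation, and the classical theorems of Lebesgue and Vitali, we need the following facts.

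\begin{itemize}
\item[(B1)] \emph{Structure} \cite[Thms.~3.78 and 3.83, Prop.~3.92]{AFP}. We have $Dw=\nabla w\,\cL^2+D^cw+D^jw$, where $D^jw=(w^+-w^-)\otimes\nu_w\,\cH^1\res J_w$ and $D^cw$ vanishes on sets of $\sigma$-finite $\cH^1$-measure. The three parts are mutually singular, $J_w$ is countably rectifiable, and $\cH^1(S_w\setminus J_w)=0$. For a.e.\ $x_0$,
\begin{equation}\label{apdiff}
\int_{B(x_0,\rho)}|w(x)-w(x_0)-\nabla w(x_0)(x-x_0)|\dd x=o(\rho^3).
\end{equation}

\item[(B2)] \emph{Composition} \cite[Prop.~3.69, Thm.~3.96 and its proof]{AFP}. If $\ell$ is Lipschitz, then $\ell\circ w\in BV$ and
\[
|\ell(w^+)-\ell(w^-)|\,\cH^1\res J_w\le|D(\ell\circ w)|\le\operatorname{Lip}(\ell)|Dw|.
\]
If $\ell$ is also $C^1$, then $\nabla(\ell\circ w)=\nabla\ell(w)\nabla w$ and $D^c(\ell\circ w)=\nabla\ell(\tilde w)D^cw$.

\item[(B3)] \emph{Extension} \cite[Prop.~3.21]{AFP}. The map $w$ has an extension in $BV(\RR^2;\RR^4)$ with $|Dw|(\partial\Omega)=0$.

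\item[(B4)] \emph{Gluing} \cite[Thm.~3.84]{AFP}. Let $B\subset\subset\Omega$ be a disc with $\cH^1(\partial B\cap S_w)=0$, and let $z\in W^{1,1}(\Omega;\RR^4)$ be continuous. Then $w':=z\one_B+w\one_{\Omega\setminus B}$ is in $BV$, and $|Dw'|(\partial B)=\int_{\partial B}|\tilde w-z|\dd\cH^1$.

\item[(B5)] \emph{Density} \cite[Thm.~2.83]{AFP}. If $\kappa=\theta\,\cH^1\res J_w$ is a finite positive measure, then $\kappa(B(x,\rho))/(2\rho)\to\theta(x)$ as $\rho\to0$ for $\cH^1$-a.e.\ $x\in J_w$.

\item[(B6)] \emph{Covering} \cite[Thm.~2.19]{AFP}. Let $\kappa$ be a finite positive Radon measure. If a family of closed discs contains arbitrarily small discs centered at each point of a bounded Borel set, then a countable disjoint subfamily covers $\kappa$-almost all of that set.
\end{itemize}

If $w=(u,v)\in BV(\Omega;\cM)$, then $\tilde w$ and $w^\pm$ take values in the closed set $\cM$. Applying (B2) to $|v|^2=1$, and writing $W^c=(W^c_u,W^c_v)$, we obtain
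\begin{equation}\label{tangent}
\nabla v\in[T_vS^2]^2\quad\cL^2\text{-a.e.},\qquad W^c_v\in[T_{\tilde v}S^2]^2\quad|D^cw|\text{-a.e.}
\end{equation}
For $s\in S^2$ and $\eta\in[T_sS^2]^2$, the matrices $\eta$ and $s\otimes\xi$ are orthogonal, so
\begin{equation}\label{pyth}
|\xi|+|r\eta+s\otimes\xi|=N(r,(\xi,\eta)).
\end{equation}
In particular,
\begin{equation}\label{coercive}
\int_\Omega|\nabla w|\dd x\le C\,F^{reg}(w)\qquad\text{for all }w\in W^{1,1}(\Omega;\cM).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{secmain}

In this section we assume Theorem~\ref{relax}. Its proof also shows that $\cF$ is finite on $BV(\Omega;\cM)$.

\begin{lemma}\label{nonempty}
The set $X$ is not empty.
\end{lemma}

\begin{proof}
Let $c\in[\alpha,\beta]$ be the mean of $u_0=|I_0|$. The mean of $I_0$ equals $cte$ for some $t\in[0,1]$ and $e\in S^2$. Choose a half-plane $H$ with $\cL^2(\Omega\cap H)=\frac{1+t}2\cL^2(\Omega)$. Take $u:=c$, and let $v:=e$ in $\Omega\cap H$ and $v:=-e$ elsewhere. Then $(u,v)\in X$.
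\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\cM$ is bounded, Lemma~\ref{Glemma} shows that $F^{fid}$ and $P$ are continuous on $L^1(\Omega;\cM)$. Set
\[
F_n:=F^{reg}+F^{fid}_{\eps_n},\qquad m_n:=\inf_{W^{1,1}(\Omega;\cM)}F_n,\qquad m:=\inf_X\big(\cF+F^{fid}\big).
\]
Each $m_n$ is finite, and so is $m$ by Lemma~\ref{nonempty}.

Given $w\in X$, choose $z_j\in W^{1,1}(\Omega;\cM)$ with $z_j\to w$ in $L^1$ and $F^{reg}(z_j)\to\cF(w)$. As $P(z_j)\to0$, there are $j_n\to\infty$ with $P(z_{j_n})\le\eps_n^2$. Then $F_n(z_{j_n})\to\cF(w)+F^{fid}(w)$. Hence $\limsup_nm_n\le m$.

Now let $F_n(w_n)\le m_n+\delta_n$. Then $P(w_n)\to0$, and $\{w_n\}$ is bounded in $BV$ by \eqref{coercive}. Every subsequence therefore has a weakly-$\star$ convergent subsequence. Any cluster point $w$ lies in $X$, and along a subsequence converging to $w$,
\[
m\le\cF(w)+F^{fid}(w)\le\liminf F_n(w_n)\le\limsup F_n(w_n)\le m .
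\]
Thus $w$ is a minimizer, and the whole sequence $F_n(w_n)$ converges to $m$. So does $m_n$.
\end{proof}

\section{Proof of Theorem~\ref{relax}}\label{secrelax}

We identify the densities in Subsection~\ref{densities} and prove two lemmas on smooth maps in Subsection~\ref{aux}. The lower and upper bounds follow in Subsections~\ref{lower} and~\ref{upper}. Note that $\cF$ is $L^1$-lower semicontinuous by a diagonal argument, and that $\cF=+\infty$ outside $BV(\Omega;\cM)$ by \eqref{coercive}.

\subsection{Properties of $\cQ_Tf$ and $K$}\label{densities}

For $r\in[\alpha,\beta]$ and arbitrary $A=(\xi,\eta)\in\RR^{4\times2}$, set
\[
h(r,A):=N(r,A)+g(|\xi|)|\eta|,\qquad
\cQ h(r,A):=\inf_{\phi\in C_c^\infty(Q;\RR^4)}\int_Qh(r,A+\nabla\phi)\dd y .
\]
The function $h$ is continuous, depends on $\eta$ only through $|\eta|$, and increases with $|\eta|$. Moreover,
\begin{equation}\label{growth}
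\frac{|A|}C\le N(r,A)\le h(r,A)\le C|A|,\qquad h(r,A)\le\Big(1+\frac{|r-r'|}\alpha\Big)h(r',A).
\end{equation}
By density, the infimum defining $\cQ h$ is unchanged if $\phi$ ranges over $W_0^{1,\infty}$ or $W_0^{1,1}$. As an infimum of continuous functions, $\cQ h$ is upper semicontinuous. By \eqref{pyth}, $f(r,s,A)=h(r,A)$ whenever $\eta\in[T_sS^2]^2$, and so $F^{reg}(w)=\int_\Omega h(u,\nabla w)\dd x$.

\begin{lemma}\label{bulk}
For all $r\in[\alpha,\beta]$, $A=(\xi,\eta)\in\RR^{4\times2}$, and $\Lambda>0$,
\begin{equation}\label{key}
N(r,A)\le\cQ h(r,A)\le N(r,A)+4\Lambda+g(\Lambda)|\eta| .
\end{equation}
If $s\in S^2$ and $\eta\in[T_sS^2]^2$, then $\cQ_Tf(r,s,A)=\cQ h(r,A)$ and $(\cQ_Tf)^\infty(r,s,A)=N(r,A)$.
\end{lemma}

\begin{proof}
The first inequality follows from $h\ge N$ and Jensen's inequality. For the second, take $\phi=0$ if $|\xi|\ge\Lambda$. Otherwise take $\phi=(\varphi,0)$ with $\varphi:=2\Lambda\dist(\cdot,\partial Q)$. Then $|\nabla\varphi|=2\Lambda$ a.e., so $|\xi+\nabla\varphi|\ge\Lambda$ and $N(r,A+\nabla\phi)\le N(r,A)+4\Lambda$.

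Let $\eta\in[T_sS^2]^2$. Then $\cQ_Tf(r,s,A)$ is the infimum defining $\cQ h(r,A)$, restricted to Lipschitz test functions $(\varphi,\psi)$ with $\psi$ valued in $T_sS^2$. Projecting an arbitrary $\psi$ orthogonally onto $T_sS^2$ does not increase $|\eta+\nabla\psi|$, so the two infima agree. Finally, apply \eqref{key} to $tA$, divide by $t$, and let $t\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

For a curve $\gamma=(r,s)\in W^{1,1}((0,1);\cM)$ and for $a,b\in\cM$, define
\[
L(\gamma):=\int_0^1N(r,\gamma')\dd t,\qquad d(a,b):=\inf\{L(\gamma):\ \gamma(0)=a,\ \gamma(1)=b\}.
\]
Then $d$ is a distance on $\cM$, and $|a-b|/C\le d(a,b)\le C|a-b|$. For the last inequality, let $r$ be affine and let $s$ follow a shortest arc of a great circle.

\begin{lemma}\label{jump}
For all $a,b\in\cM$ and $\nu\in S^1$, we have $K(a,b,\nu)=d(a,b)$.
\end{lemma}

\begin{proof}
Let $\vartheta=(\varphi,\psi)$ be admissible for $K(a,b,\nu)$. By \eqref{pyth} and \eqref{direction}, $f^\infty(\vartheta,\nabla\vartheta)\ge N(\varphi,\partial_\nu\vartheta)$. On almost every section of $Q_\nu$ parallel to $\nu$, the map $\vartheta$ is an absolutely continuous curve in $\cM$ from $a$ to $b$. Fubini's theorem gives $K\ge d$.

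Conversely, let $\gamma=(r,s)$ join $a$ to $b$. Since $\alpha<\beta$, there is a continuous piecewise affine $\bar r:[0,1]\to[\alpha,\beta]$ with the same endpoint values as $r$ and with $\bar r'\ne0$ a.e. For $\tau\in(0,1)$, let $r_\tau:=(1-\tau)r+\tau\bar r$. If $r_\tau'(t)$ vanishes for two values of $\tau$, then $\bar r'(t)=0$. The sets $\{r_\tau'=0\}$ are thus pairwise disjoint up to null sets, so they are null for all but countably many $\tau$. For such $\tau$, the map $\vartheta(y):=(r_\tau,s)(y\cdot\nu+\frac12)$ is admissible, and the middle term of $f^\infty(\vartheta,\nabla\vartheta)$ vanishes a.e. Hence $K(a,b,\nu)\le L((r_\tau,s))$, which tends to $L(\gamma)$ as $\tau\to0$.
\end{proof}

For $w=(u,v)\in BV(\Omega;\cM)$, we introduce the finite measures
\[
E_w:=\cQ h(u,\nabla w)\,\cL^2+N(\tilde u,W^c)\,|D^cw|,\qquad \kappa_w:=d(w^+,w^-)\,\cH^1\res J_w .
\]
By the two lemmas and \eqref{tangent}, $F^{reg,sc^-}(w)=E_w(\Omega)+\kappa_w(\Omega)$. It remains to prove that
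\begin{equation}\label{goal}
\cF(w)=E_w(\Omega)+\kappa_w(\Omega)\qquad\text{for all }w\in BV(\Omega;\cM).
\end{equation}

\subsection{Auxiliary Lemmas}\label{aux}

The first lemma is a form of the projection argument of \cite{HKL,HL}. We write $\widehat\cM:=[\alpha,\beta]\times\overline{B(0,1)}$ for the convex hull of $\cM$.

\begin{lemma}\label{project}
There is a constant $C_0=C_0(\alpha,\beta)$ with the following property. Let $k(t):=C_0$ for $t\le\frac34$ and $k(t):=1/t$ for $t>\frac34$. For every $w=(u,v)\in C^1(\overline\Omega;\widehat\cM)$, there is $\hat w=(u,\hat v)\in C^1(\overline\Omega;\cM)$ such that $\hat v=v/|v|$ on $\{|v|>\frac34\}$ and
\[
\int_\Omega N(u,\nabla\hat w)\dd x\le\int_\Omega k(|v|)\,N(u,\nabla w)\dd x .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0,\frac34);[0,1])$ with $\chi=1$ on $B(0,\frac12)\subset\RR^3$. For $|a|<\frac14$, let
\[
\pi_a(z):=\frac{z-\chi(z)a}{|z-\chi(z)a|}.
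\]
The denominator equals $|z-a|$ if $|z|<\frac12$ and is at least $\frac14$ otherwise. Hence $\pi_a$ is smooth on $\RR^3\setminus\{a\}$, and $|\nabla\pi_a(z)|\le C/|z-a|$ for $|z|\le1$. Since $v(\overline\Omega)$ is $\cL^3$-null, $\pi_a\circ v\in C^1(\overline\Omega;S^2)$ for a.e.\ $a$. With $Z:=\Omega\cap\{|v|\le\frac34\}$, Fubini's theorem gives
\[
\int_{B(0,\frac14)}\int_Z|\nabla(\pi_a\circ v)|\dd x\dd a\le C\int_Z|\nabla v(x)|\int_{B(0,\frac14)}\frac{\mathrm{d}a}{|v(x)-a|}\dd x\le C\int_Z|\nabla v|\dd x .
\]
We can thus choose $a\notin v(\overline\Omega)$ so that $\hat v:=\pi_a\circ v$ satisfies $\int_Z|\nabla\hat v|\le C\int_Z|\nabla v|$. By \eqref{growth}, this gives the required bound on $Z$. Outside $Z$, we have $\hat v=v/|v|$ and $|\nabla\hat v|\le|\nabla v|/|v|$, so $N(u,\nabla\hat w)\le N(u,\nabla w)/|v|$.
\end{proof}

The second lemma is the usual upper bound by the quasiconvex envelope. We need it only for smooth maps that avoid the boundary of $\cM$.

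\begin{lemma}\label{smooth}
If $w=(u,v)\in C^1(\overline\Omega;\cM)$ and $\alpha<u<\beta$, then $\cF(w)\le\int_\Omega\cQ h(u,\nabla w)\dd x$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $x_0\in\Omega$ be a Lebesgue point of $H:=\cQ h(u,\nabla w)$. Choose $\phi\in C_c^\infty(Q;\RR^4)$ with
\[
\int_Qh(u(x_0),\nabla w(x_0)+\nabla\phi)\dd y<H(x_0)+\eps .
\]
On $Q_\rho:=x_0+\rho Q$, define
\[
(u_\rho,v_\rho)(x):=w(x)+\rho\,\phi\Big(\frac{x-x_0}\rho\Big),\qquad w_\rho:=\Big(u_\rho,\frac{v_\rho}{|v_\rho|}\Big).
\]
For small $\rho$, the map $w_\rho$ takes values in $\cM$, equals $w$ near $\partial Q_\rho$, and satisfies $|w_\rho-w|<\eps$. Since $h$ increases with $|\eta|$,
\[
h(u_\rho,\nabla w_\rho)\le h\big(u_\rho,(\nabla u_\rho,\nabla v_\rho/|v_\rho|)\big).
\]
At $x=x_0+\rho y$, the right-hand side tends to $h(u(x_0),\nabla w(x_0)+\nabla\phi(y))$ as $\rho\to0$, uniformly in $y\in Q$. Therefore, for all small $\rho$,
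\[
\int_{Q_\rho}h(u_\rho,\nabla w_\rho)\dd x\le\int_{Q_\rho}(H+\eps)\dd x .
\]
By Vitali's covering theorem, there are finitely many disjoint squares of this kind in $\Omega$ such that the integral of $h(u,\nabla w)$ over the rest of $\Omega$ is less than $\eps$. Replace $w$ by the corresponding $w_\rho$ in each of them. The resulting map $w'\in W^{1,1}(\Omega;\cM)$ satisfies $|w'-w|<\eps$ and $F^{reg}(w')\le\int_\Omega(H+\eps)\dd x+\eps$. Let $\eps\to0$.
\end{proof}

\subsection{On the Lower Bound for $\cF$}\label{lower}

Let $w=(u,v)\in BV(\Omega;\cM)$, and let $w_n=(u_n,v_n)\in W^{1,1}(\Omega;\cM)$ converge to $w$ in $L^1$, with $\liminf_nF^{reg}(w_n)<\infty$. Passing to a subsequence, we may assume that this lower limit is a limit and that $\mu_n:=h(u_n,\nabla w_n)\cL^2$ converges weakly-$\star$ to a finite measure $\mu$ on $\Omega$. Since $\mu(\Omega)\le\lim_nF^{reg}(w_n)$, the inequality ``$\ge$'' in \eqref{goal} will follow from $\mu\ge E_w+\kappa_w$. The three parts of $E_w+\kappa_w$ are mutually singular, so we may compare them with $\mu$ one at a time.

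Recall that $\limsup_n\mu_n(Z)\le\mu(Z)$ for compact $Z\subset\Omega$. By regularity, a positive Radon measure $\lambda$ therefore satisfies $\lambda\le\mu$ as soon as
\begin{equation}\label{criterion}
\lambda(U)\le\liminf_{n\to\infty}\mu_n(U)\qquad\text{for all open }U\subset\subset\Omega .
\end{equation}

\medskip\noindent\underline{Step 1.} \emph{The Cantor part.}
We have $|\nabla u_n|+|\nabla(u_nv_n)|\le h(u_n,\nabla w_n)$ and $u_nv_n\to uv$ in $L^1$. By lower semicontinuity of the total variation, $\lambda:=|Du|+|D(uv)|$ satisfies \eqref{criterion}. Using (B2), \eqref{tangent}, and \eqref{pyth}, we get
\[
\mu\ge|D^cu|+|\tilde u\,D^cv+\tilde v\otimes D^cu|=N(\tilde u,W^c)\,|D^cw| .
\]

\medskip\noindent\underline{Step 2.} \emph{The jump part.}
Fix $p\in\cM$, and extend $d(p,\cdot)$ to a Lipschitz function $\ell$ on $\RR^4$. Given $e\in S^1$, the map $w_n$ is locally absolutely continuous and $\cM$-valued on almost every line parallel to $e$. On any segment $[x,x']\subset\Omega$ of such a line,
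\[
|\ell(w_n(x))-\ell(w_n(x'))|\le d(w_n(x),w_n(x'))\le\int_{[x,x']}N(u_n,\partial_ew_n)\dd\cH^1 .
\]
By \eqref{direction}, $|\partial_e(\ell\circ w_n)|\le N(u_n,\nabla w_n)$ a.e. Taking a countable dense set of directions, we obtain $|\nabla(\ell\circ w_n)|\le h(u_n,\nabla w_n)$ a.e. Thus $\lambda:=|D(\ell\circ w)|$ satisfies \eqref{criterion}, and (B2) yields
\[
\mu\ge|d(p,w^+)-d(p,w^-)|\,\cH^1\res J_w .
\]
The supremum of these densities over a countable dense set of points $p$ is $d(w^+,w^-)$. Hence $\mu\ge\kappa_w$.

\medskip\noindent\underline{Step 3.} \emph{The absolutely continuous part.}
Write $Q_\rho:=x_0+\rho Q$. For a.e.\ $x_0\in\Omega$, we have $w(x_0)\in\cM$, \eqref{apdiff} holds, and both $\mu(Q_\rho)/\rho^2$ and $\mu(\overline{Q_\rho})/\rho^2$ tend to $\theta:=\frac{\mathrm{d}\mu}{\mathrm{d}\cL^2}(x_0)<\infty$. Fix such a point, and set
\[
r:=u(x_0),\qquad A:=\nabla w(x_0),\qquad z_n(x):=w_n(x)-w(x_0)-A(x-x_0).
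\]
We must show that $\cQ h(r,A)\le\theta$. In this step, $C$ may also depend on $A$.

Fix $\Psi\in C^1(\RR^4;\RR^4)$ with $\Psi(z)=z$ for $|z|\le1$, $\Psi(z)=0$ for $|z|\ge2$, and $|\Psi(z)|\le|z|$. Given $t\in(0,1)$ and a small $\rho$, choose $\zeta\in C_c^\infty(Q_\rho;[0,1])$ with $\zeta=1$ on $Q_{t\rho}$ and $|\nabla\zeta|\le C/((1-t)\rho)$. For $\sigma\in(0,1)$, let
\[
\phi:=\zeta\,\sigma\Psi(z_n/\sigma)\in W_0^{1,1}(Q_\rho;\RR^4).
\]
On $Q_{t\rho}\cap\{|z_n|\le\sigma\}$, we have $A+\nabla\phi=\nabla w_n$ and $|u_n-r|\le\sigma+C\rho$. On the rest of $Q_\rho$, we use
\[
|A+\nabla\phi|\le C\Big(1+|\nabla w_n|\one_{\{|z_n|<2\sigma\}}+\frac{|z_n|}{(1-t)\rho}\Big).
\]
By scaling, $\rho^2\cQ h(r,A)\le\int_{Q_\rho}h(r,A+\nabla\phi)\dd x$. Hence \eqref{growth} and Chebyshev's inequality give
\begin{align*}
\rho^2\cQ h(r,A)\le{}&(1+C\sigma+C\rho)\,\mu_n(Q_\rho)+C\mu_n\big(Q_\rho\cap\{\sigma<|z_n|<2\sigma\}\big)\\
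&+C(\cL^2+\mu_n)(Q_\rho\setminus Q_{t\rho})+C\Big(\frac1\sigma+\frac1{(1-t)\rho}\Big)\int_{Q_\rho}|z_n|\dd x .
\end{align*}
Average this over $\sigma=2^{-1},\dots,2^{-q}$. These numbers have sum less than $1$, and the corresponding sets $\{\sigma<|z_n|<2\sigma\}$ are disjoint. We obtain
\begin{align*}
\rho^2\cQ h(r,A)\le{}&\Big(1+\frac Cq+C\rho\Big)\mu_n(\overline{Q_\rho})+C(\cL^2+\mu_n)(\overline{Q_\rho}\setminus Q_{t\rho})\\
&+C\Big(2^q+\frac1{(1-t)\rho}\Big)\int_{Q_\rho}|z_n|\dd x .
\end{align*}
By \eqref{apdiff}, $\lim_n\int_{Q_\rho}|z_n|\dd x=o(\rho^3)$. Letting $n\to\infty$, dividing by $\rho^2$, and letting $\rho\to0$, we find
\[
\cQ h(r,A)\le\Big(1+\frac Cq\Big)\theta+C(1-t^2)(1+\theta).
\]
Letting $q\to\infty$ and $t\to1$ completes the proof of the lower bound.

\subsection{On the Upper Bound for $\cF$}\label{upper}

We first prove the upper bound with a constant in front of the jump term.

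\begin{lemma}\label{mollify}
For every $w=(u,v)\in BV(\Omega;\cM)$, we have $\cF(w)\le E_w(\Omega)+C|D^jw|(\Omega)$.
\end{lemma}

\begin{proof}
Extend $w$ by (B3), and compose the extension with the nearest point projection onto the convex set $\widehat\cM$. Then $w:\RR^2\to\widehat\cM$, $|Dw|(\RR^2)<\infty$, and $|Dw|(\partial\Omega)=0$. Let $\omega_n$ be standard mollifiers supported in $B(0,1/n)$, and define $w_n=(u_n,v_n)$ by
\[
u_n:=\Big(1-\frac1n\Big)u*\omega_n+\frac{\alpha+\beta}{2n},\qquad v_n:=v*\omega_n .
\]
Then $w_n\in C^1(\overline\Omega;\widehat\cM)$ and $\alpha<u_n<\beta$. By Lebesgue's differentiation theorem for measures, $w_n\to w$ and $\nabla w_n\to\nabla w$ a.e.\ in $\Omega$.

Let $\hat w_n=(u_n,\hat v_n)$ be given by Lemma~\ref{project}. For a.e.\ $x\in\Omega$ and all large $n$, we have $\hat v_n=v_n/|v_n|$ near $x$. In view of \eqref{tangent}, it follows that
\begin{equation}\label{ae}
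\hat w_n\to w\quad\text{and}\quad\nabla\hat w_n\to\nabla w\qquad\text{a.e.\ in }\Omega .
\end{equation}
In particular, $\hat w_n\to w$ in $L^1$. Set $R:=\cQ h-N$. By Lemma~\ref{smooth} and the lower semicontinuity of $\cF$,
\begin{equation}\label{split}
\cF(w)\le\liminf_{n\to\infty}\int_\Omega\big(N(u_n,\nabla\hat w_n)+R(u_n,\nabla\hat w_n)\big)\dd x .
\end{equation}

\medskip\noindent\underline{Step 1.} \emph{The norm.}
Write $Dw=W|Dw|$ with $|W|=1$. We have $N(u_n,\nabla w_n)\le N(u_n,Dw*\omega_n)$. Lemma~\ref{project}, the triangle inequality for the norm $N(u_n(x),\cdot)$, and Fubini's theorem give
\[
\int_\Omega N(u_n,\nabla\hat w_n)\dd x\le\int_{\RR^2}\Theta_n\dd|Dw|,
\]
where
\[
\Theta_n(y):=\int_\Omega\omega_n(x-y)\,k(|v_n(x)|)\,N(u_n(x),W(y))\dd x .
\]
Clearly $0\le\Theta_n\le C$, and $\Theta_n\to0$ outside $\overline\Omega$. If $y\in\Omega\setminus S_w$, then
\[
\sup_{x\in B(y,1/n)}|w_n(x)-\tilde w(y)|\le\frac Cn+Cn^2\int_{B(y,2/n)}|w-\tilde w(y)|\dd x\to0 .
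\]
Since $|\tilde v(y)|=1$ and $k(t)\to1$ as $t\to1$, we get $\Theta_n(y)\to N(\tilde u(y),W(y))$. By dominated convergence and (B1),
\begin{equation}\label{normpart}
\limsup_{n\to\infty}\int_\Omega N(u_n,\nabla\hat w_n)\dd x\le\int_\Omega N(u,\nabla w)\dd x+\int_\Omega N(\tilde u,W^c)\dd|D^cw|+C|D^jw|(\Omega).
\end{equation}

\medskip\noindent\underline{Step 2.} \emph{The remainder.}
By \eqref{key}, the functions $R(u_n,\nabla\hat w_n)-g(\Lambda)|\nabla\hat v_n|$ are bounded above by $4\Lambda$. Since $R$ is upper semicontinuous, \eqref{ae} and Fatou's lemma yield
\[
\limsup_{n\to\infty}\int_\Omega R(u_n,\nabla\hat w_n)\dd x\le\int_\Omega R(u,\nabla w)\dd x+g(\Lambda)\sup_n\int_\Omega|\nabla\hat v_n|\dd x .
\]
The supremum is finite by \eqref{normpart}, so the last term vanishes as $\Lambda\to\infty$. Together with \eqref{split} and \eqref{normpart}, this proves the lemma.
\end{proof}

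Next, we remove almost all of the jump part at the expected cost.

\begin{lemma}\label{surgery}
For every $w\in BV(\Omega;\cM)$ and $\eps>0$, there is $w_\eps\in BV(\Omega;\cM)$ such that
\[
\|w_\eps-w\|_{L^1}\le C\eps,\qquad |D^jw_\eps|(\Omega)\le C\eps+\eps\kappa_w(\Omega),\qquad E_{w_\eps}(\Omega)\le E_w(\Omega)+(1+\eps)\kappa_w(\Omega).
\]
\end{lemma}

\begin{proof}
Choose an open set $U$ with $J_w\subset U\subset\Omega$ and $\cL^2(U)<\eps$. Call a disc $B\subset\subset U$ \emph{good} if $\cH^1(\partial B\cap S_w)=0$ and there is a continuous $z\in W^{1,1}(\Omega;\cM)$ with
\begin{equation}\label{good}
E_z(B)<(1+\eps)\kappa_w(B),\qquad\int_{\partial B}|\tilde w-z|\dd\cH^1<\eps\kappa_w(B).
\end{equation}

\medskip\noindent\underline{Step 1.} \emph{There are arbitrarily small good discs centered at $\kappa_w$-a.e.\ point.}
Take $x_0\in J_w$ at which (B5) holds for $\kappa_w$, and translate so that $x_0=0$. Write $(a,b,\nu):=(w^-,w^+,\nu_w)(0)$ and $B_\rho:=B(0,\rho)$. Let $\bar w:=b$ on $\{x\cdot\nu>0\}$ and $\bar w:=a$ elsewhere. By (B5) and the definition of a jump point,
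\[
\frac{\kappa_w(B_\rho)}{2\rho}\to d(a,b)>0,\qquad\int_{B_\rho}|w-\bar w|\dd x=o(\rho^2).
\]
Choose a curve $\gamma$ from $a$ to $b$ with $L(\gamma)<(1+\eps)d(a,b)$. Integrating in polar coordinates, we find arbitrarily small radii $\rho$ such that $\cH^1(\partial B_\rho\cap S_w)=0$ and
\begin{equation}\label{radius}
2\rho L(\gamma)<(1+\eps)\kappa_w(B_\rho),\qquad\int_{\partial B_\rho}|\tilde w-\bar w|\dd\cH^1<\eps\kappa_w(B_\rho).
\end{equation}
Fix one with $B_\rho\subset\subset U$. Extend $\gamma$ by $a$ on $(-\infty,0]$ and by $b$ on $[1,\infty)$, and set $z_\delta(x):=\gamma(x\cdot\nu/\delta)$. The gradient of $z_\delta$ vanishes outside the strip $\{0<x\cdot\nu<\delta\}$, and $\cQ h(r,0)=0$. Since chords of $B_\rho$ have length at most $2\rho$, \eqref{key} and \eqref{direction} give
\[
E_{z_\delta}(B_\rho)\le2\rho\Big(L(\gamma)+4\Lambda\delta+g(\Lambda)\int_0^1|\gamma'|\dd t\Big).
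\]
With $\Lambda:=\delta^{-1/2}$, the right-hand side tends to $2\rho L(\gamma)$ as $\delta\to0$. Also, $z_\delta\to\bar w$ pointwise and boundedly. By \eqref{radius}, $z_\delta$ satisfies \eqref{good} on $B_\rho$ for small $\delta$.

\medskip\noindent\underline{Step 2.} \emph{Construction of $w_\eps$.}
By (B6), there are finitely many good discs $B_i$ with disjoint closures such that $V:=\Omega\setminus\bigcup_i\overline{B_i}$ satisfies $\kappa_w(V)<\eps$. Let $z_i$ be the corresponding maps in \eqref{good}. Set $w_\eps:=z_i$ in $B_i$ and $w_\eps:=w$ elsewhere. Then $w_\eps=w$ outside $U$, which gives the first estimate. By (B4), $w_\eps\in BV(\Omega;\cM)$ and
\[
|D^jw_\eps|(\Omega)\le|D^jw|(V)+\sum_i\int_{\partial B_i}|\tilde w-z_i|\dd\cH^1\le C\eps+\eps\kappa_w(\Omega).
\]
By (B1), $E_{w_\eps}$ does not charge the circles $\partial B_i$. Hence
\[
E_{w_\eps}(\Omega)=E_w(V)+\sum_iE_{z_i}(B_i)\le E_w(\Omega)+(1+\eps)\kappa_w(\Omega).\qedhere
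\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relax}]
Let $w\in BV(\Omega;\cM)$. Applying Lemma~\ref{mollify} to the maps $w_\eps$ of Lemma~\ref{surgery}, we obtain
\[
\cF(w)\le\liminf_{\eps\to0}\cF(w_\eps)\le\liminf_{\eps\to0}\big(E_{w_\eps}(\Omega)+C|D^jw_\eps|(\Omega)\big)\le E_w(\Omega)+\kappa_w(\Omega).
\]
With the lower bound of Subsection~\ref{lower}, this proves \eqref{goal}.
\end{proof}

\begin{remark}[The case $\alpha=\beta$]\label{degenerate}
If $\alpha=\beta$, then $u$ is constant and $F^{reg}(w)=(1+\alpha)\int_\Omega|\nabla v|\dd x$. The definition of $\cQ_Tf$ still lets the brightness oscillate, and Lemma~\ref{bulk} still gives $(\cQ_Tf)^\infty(\alpha,s,0,\eta)=\alpha|\eta|$. Both theorems then fail.

To see this, take $\alpha=\beta=1$, $\Omega=(0,1)^2$, and $I_0=v_0=(\cos c(x_1),\sin c(x_1),0)$, where $c$ is the Cantor function. The derivative of $w_0:=(1,v_0)\in X$ consists of a Cantor part of mass $1$. Thus $F^{reg,sc^-}(w_0)=1$, whereas $\cF(w_0)\ge2$ by lower semicontinuity of the total variation. Since $F^{fid}(w_0)=0$, the infimum of $F^{reg,sc^-}+F^{fid}$ on $X$ is at most $1$. On the other hand, each infimum on the right-hand side of \eqref{infima} is at least
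\[
\inf_{v\in W^{1,1}(\Omega;S^2)}\int_\Omega\big(2|\nabla v|+\lambda_c|v-v_0|^2\big)\dd x .
\]
This is at least $\frac32$ for large $\lambda_c$. Otherwise there would be maps $v_j\to v_0$ in $L^2$ with $\int_\Omega|\nabla v_j|<\frac34$, contradicting $|Dv_0|(\Omega)=1$.

Both theorems become true for $\alpha=\beta$ if $F^{reg,sc^-}$ is replaced by
\begin{equation}\label{corrected}
(1+\alpha)\Big(\int_\Omega|\nabla v|\dd x+|D^cv|(\Omega)+\int_{J_v}d_{S^2}(v^+,v^-)\dd\cH^1\Big),
\end{equation}
where $d_{S^2}$ is the geodesic distance on the sphere (compare \cite{ACL}). Indeed, $F^{reg}$ is then $(1+\alpha)/\alpha$ times the functional with $g\equiv0$, for which $h=\cQ h=N$. The proof of \eqref{goal} applies to $g\equiv0$, since it never uses $g>0$ or $g(0)=1$. It uses $\alpha<\beta$ only to meet the hypothesis $\alpha<u<\beta$ of Lemma~\ref{smooth}, whose conclusion is trivial when $h=\cQ h$. As $d=\alpha\,d_{S^2}$, the envelope $\cF$ equals \eqref{corrected} on $BV(\Omega;\cM)$, and Section~\ref{secmain} applies unchanged.
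\end{remark}

\end{document}
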